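\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Bases of $A$-Hypergeometric Pfaffian Systems:\\
A Proof by Counting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\QED{ Q.E.D. \par \bigbreak}
\def\CC{{\bf C}}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\NN{{\bf N}_0}
\def\ini{{\rm in}_w}
\def\mm{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

{\it Abstract}\/:
Hibi, Nishiyama, and Takayama proved that a monomial basis for a
Gr\"obner deformation of an $A$-hypergeometric system is a basis for the
system itself.
We prove their theorem, in its full generality, by counting differential
operators of bounded order.
The proof needs no series solutions, no convergence theorem, and no prior
knowledge of the holonomic rank.
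We also deduce their bases of twisted cohomology groups algebraically.

\section{Introduction}

Let $A$ be an integer matrix with columns $a_1,\ldots,a_n\in\ZZ^d$, and put
$g(x,z)=\sum_{j=1}^n x_jz^{a_j}$.
As functions of $x$, the integrals
$$ \int_C \exp(g(x,z))\,z^\gamma dz $$
over suitable cycles solve the {\it $A$-hypergeometric system}
\cite{gkz}, \cite{adolphson}.
This system consists of a toric ideal $I_A$ and of $d$ operators $E_i-s_i$,
where the $E_i$ are Euler operators and the $s_i$ are parameters.
To rewrite it as a {\it Pfaffian system}
$\partial F/\partial x_j=P_jF$,
one needs a basis of the differential operators modulo the system,
over the field $\CC(s,x)$.

The main theorem of Hibi, Nishiyama, and Takayama \cite[Theorem 1]{HNT}
says that such a basis can be computed after replacing $I_A$ by
a monomial initial ideal of the same degree.
Their proof takes the ranks of the two systems from Adolphson's theorem
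\cite{adolphson}, \cite{SST}.
It extends the solutions of the deformed system to series solutions
\cite[Chapters 2 and 3]{SST},
applies the convergence theorem of Ohara and Takayama \cite{OT},
and computes the limit of a Wronskian.
Verdier's local triviality theorem and the pairing with twisted cycles
then yield bases of twisted cohomology groups \cite[Theorem 2]{HNT}.

The series can be avoided by another citation.
For homogeneous $A$ and generic parameters,
Saito, Sturmfels, and Takayama showed that the deformed system is the full
initial ideal of the original one \cite[Theorem 3.1.3]{SST}.
This gives linear independence, but spanning still rests on the rank formulas.
Berkesch, Griffeth, and Miller \cite{BGM} found an elementary proof of
holonomicity; it shows that the rank is finite without evaluating it.
Matsubara-Heo and Telen \cite{MT} obtained bases of twisted cohomology groups
from a different degeneration, to the likelihood ideal.

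Our proof of the main theorem (Theorem \ref{th:main}) uses none of these results.
Operators $u_i$ are independent modulo the system exactly when all the products
$u_iE_1^{\kappa_1}\cdots E_d^{\kappa_d}$ are independent over $\CC[x]$
modulo $I_A$ (Lemma \ref{lem:criterion}).
In this form, independence passes at once from an initial ideal to $I_A$.
Moreover, $r$ operators have about $rN^d/d!$ such products of order at most $N$,
while there is room for only about $(\deg I_A)N^d/d!$.
Hence $r\leq\deg I_A$.
This count takes the place of the rank theorem,
and a triangular matrix supplies the matching lower bound
(Lemma \ref{lem:lower}).
The only outside facts used are Dickson's lemma and the description of
dimension and degree by the Hilbert function.

Several ingredients are borrowed.
The exchange of $s_i$ for $E_i$ is the idea behind \cite[Theorem 3.1.3]{SST},
and our independence step is a version of that theorem with
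indeterminate parameters.
Right multiplication by Euler operators also underlies
\cite{AS} and the Euler--Koszul complex of \cite{MMW}.
Lemma \ref{lem:lower} is an elementary form of the construction of exponents
from standard pairs \cite{STV}, \cite[Section 3.2]{SST}.
Comparing rates of growth is a method of Bernstein \cite{bernstein}.
Our contribution is the observation that this comparison
closes the argument, so that the rank formula becomes a consequence.

In Theorem \ref{th:cohomology} we recover the bases of twisted cohomology groups.
The comparison used there is due to Adolphson and Sperber \cite{AS};
see also \cite{gkz-euler} and \cite{matsubara} for several polynomials.
Only the top degree is needed, and we prove that case in full.
The last section applies the explicit basis produced by our proof to
order polytopes.

\section{Bases for the Pfaffian System by Counting}\label{sec:pf}

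Throughout, the columns $a_1,\ldots,a_n$ of $A=(a_{ij})$ generate the group $\ZZ^d$.
No homogeneity or positivity is assumed.
We write $\NN=\{0,1,2,\ldots\}$ and compare vectors componentwise.
Put
$$ D=\CC\langle x_1,\ldots,x_n,\partial_1,\ldots,\partial_n\rangle,\qquad
   R_n=\CC(s,x)\langle\partial_1,\ldots,\partial_n\rangle, $$
where $\partial_j=\partial/\partial x_j$ and $s_1,\ldots,s_d$ are central
indeterminates.
A {\it monomial} of $D$ is any product of the $x_j$ and the $\partial_j$.
Thus monomials in the $\partial_j$ and monomials in the $x_j\partial_j$
are both allowed.
The symbol $\bullet$ denotes the action of an operator on a function.

The Euler operators $E_i=\sum_j a_{ij}x_j\partial_j$ commute with one another, and
\begin{equation}\label{eq:commute}
 \partial^vE_i=(E_i+(Av)_i)\,\partial^v\qquad(v\in\NN^n).
\end{equation}
We abbreviate $E_1^{\kappa_1}\cdots E_d^{\kappa_d}$ to $E^\kappa$.
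For an ideal $I\subset\CC[\partial]$, we have $DI=\bigoplus_{e\in\NN^n}x^eI$,
and we define the $\CC(s,x)$-vector space
$$ V(I)=R_n\Big/\Big(R_nI+\sum_{i=1}^dR_n(E_i-s_i)\Big). $$
Let $h_I(N)$ be the dimension of the image in $\CC[\partial]/I$ of the
polynomials of degree at most $N$.
If $\CC[\partial]/I$ has Krull dimension $d'$, the degree of $I$ is given by
$h_I(N)\sim(\deg I)N^{d'}/d'!$.
The unit ideal has degree $0$.

The toric ideal $I_A=\langle\partial^v-\partial^{v'} : Av=Av'\rangle$
is the kernel of $\partial^v\mapsto z^{Av}$, and for this ideal $d'=d$.
For $w\in\ZZ^n$, give $\partial_j$ the weight $w_j$ and $x_j$ the weight $-w_j$.
This is a grading of $D$ in which the $E_i$ have weight $0$.
The part of $f$ of highest weight is denoted by $\ini(f)$, and
$\ini(I_A)$ is the span of the $\ini(f)$, $f\in I_A$.
We call $w$ {\it generic} if $\ini(I_A)$ is a monomial ideal.
In the notation of \cite{HNT},
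$$ V(I_A)=R_n/R_nH_A(s),\qquad V(\ini(I_A))=R_n/R_nJ. $$

We first remove the parameters.

\begin{lemma}\label{lem:criterion}
Let $I$ be $I_A$ or a monomial ideal.
Operators $u_1,\ldots,u_r\in D$ are linearly independent in $V(I)$
if and only if the operators $u_iE^\kappa$ $(1\leq i\leq r,\ \kappa\in\NN^d)$
are linearly independent in the left $\CC[x]$-module $D/DI$.
\end{lemma}

{\it Proof}\/.
Define $\pi:D[s]\to D$ by $\pi(Ts^\kappa)=TE^\kappa$ for $T\in D$.
Since the $E_i$ commute, the kernel of $\pi$ is $\sum_iD[s](E_i-s_i)$.
By (\ref{eq:commute}), $DI$ is stable under right multiplication by the $E_i$,
so $\pi(D[s]I)=DI$.
Hence $\pi$ induces an isomorphism
\begin{equation}\label{eq:iso}
 D[s]\Big/\Big(D[s]I+\sum_iD[s](E_i-s_i)\Big)\simeq D/DI.
\end{equation}
The space $V(I)$ is obtained from the left side by extending scalars
from $\CC[s,x]$ to $\CC(s,x)$.
So the $u_i$ are independent in $V(I)$ if and only if
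the $s^\kappa u_i$ are independent over $\CC[x]$ in the left side.
Finally, $\pi(s^\kappa u_i)=u_iE^\kappa$.
\QED

Let $w$ be generic and $M=\ini(I_A)$.
Choose $c\geq1$ such that the exponents of the minimal generators of $M$ lie in
the box $\{0,\ldots,c\}^n$.
For $b$ in the box, put $\sigma(b)=\{j : b_j=c\}$, and let
\begin{equation}\label{eq:B}
 B=\{\,b\in\{0,\ldots,c\}^n \,:\, \partial^b\notin M,\ |\sigma(b)|=d\,\}.
\end{equation}

\begin{lemma}\label{lem:lower}
Suppose that $1\notin M$.
Then $|B|=\deg M$, and the monomials $\partial^b$, $b\in B$,
are linearly independent in $V(M)$.
\end{lemma}

{\it Proof}\/.
We recall why $A$ maps $\Sigma=\{v\in\NN^n : \partial^v\notin M\}$
bijectively onto $A\NN^n$.
It is injective because $M$ contains a term of each nonzero binomial
$\partial^v-\partial^{v'}\in I_A$.
If $\partial^v\in M$, then $\partial^v=\ini(f)$ for some $f\in I_A$,
so $v$ can be replaced by an exponent of smaller weight with the same image.
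This descent ends in $\Sigma$.
Otherwise Dickson's lemma would give an exponent $v$ and a later one $v'\geq v$,
and then $1=\ini(1-\partial^{v'-v})\in M$.

Whether $v\in\Sigma$ depends only on the numbers $\min(v_j,c)$.
Thus $\Sigma$ is the disjoint union of the sets $b+\NN^{\sigma(b)}$,
where $b$ runs over the points of $\Sigma$ in the box.
By injectivity, the columns $a_j$, $j\in\sigma(b)$, are linearly independent,
so $|\sigma(b)|\leq d$.
By surjectivity $B\neq\emptyset$, as finitely many affine hyperplanes
cannot cover $A\NN^n$.
Therefore $h_M(N)\sim|B|N^d/d!$, that is, $|B|=\deg M$.

For $b\in B$, let $\rho=\rho(b)\in\CC(s)^n$ be the unique solution of
$$ A\rho=s,\qquad \rho_j=b_j\quad(j\notin\sigma(b)). $$
Its $d$ coordinates $\rho_j$, $j\in\sigma(b)$, come from $s$ by an
invertible affine map, so none is constant.
In the $R_n$-module $\CC(s,x)x^\rho$, where $x^\rho$ is a formal power, we have
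$\partial^v\bullet x^\rho
 =\prod_j\rho_j(\rho_j-1)\cdots(\rho_j-v_j+1)\,x^{\rho-v}$.
Hence, for $v$ in the box,
\begin{equation}\label{eq:triangular}
 \partial^v\bullet x^{\rho(b)}\neq0\quad\Longleftrightarrow\quad v\leq b.
\end{equation}
In particular the generators of $M$ annihilate $x^{\rho(b)}$,
and so do the $E_i-s_i$.
Suppose that $\sum_{v\in B}\phi_v\partial^v=0$ is a nontrivial relation in $V(M)$,
and let $b$ be minimal with $\phi_b\neq0$.
Apply the relation to $x^{\rho(b)}$.
By (\ref{eq:triangular}), exactly one term is nonzero, which is impossible.
\QED

\begin{theorem}[{\cite[Theorem 1]{HNT}}]\label{th:main}
Suppose that $w\in\ZZ^n$ is generic and that $M=\ini(I_A)$ has the same degree as $I_A$.
Then every monomial basis $u_1,\ldots,u_r$ of $V(M)$ is a basis of $V(I_A)$.
\end{theorem}

{\it Proof}\/.
Suppose that the $u_i$ are dependent in $V(I_A)$.
By Lemma \ref{lem:criterion}, there is an identity
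$$ \sum_{e,i,\kappa}c_{e,i,\kappa}\,x^eu_iE^\kappa=\sum_ex^ef_e,
   \qquad f_e\in I_A, $$
in which the constants $c_{e,i,\kappa}$ are not all zero.
Every $x^eu_iE^\kappa$ is homogeneous.
Take the part of the identity of the highest weight for which some
$c_{e,i,\kappa}$ is nonzero.
On the left we get a nontrivial combination of the $x^eu_iE^\kappa$.
On the right, no term has a higher weight,
so each $x^ef_e$ contributes $0$ or $x^e\ini(f_e)\in DM$.
By Lemma \ref{lem:criterion} the $u_i$ are dependent in $V(M)$, a contradiction.
Thus they are independent in $V(I_A)$.

Next, let $T_1,\ldots,T_q\in D$ be any operators that are independent in $V(I_A)$,
and let $\ell$ bound their orders.
The operators $T_iE^\kappa$ with $|\kappa|\leq N$ have order at most $N+\ell$,
and they are independent over $\CC[x]$ in $D/DI_A$ by Lemma \ref{lem:criterion}.
The image in $D/DI_A$ of all operators of order at most $N+\ell$
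is a free $\CC[x]$-module of rank $h_{I_A}(N+\ell)$.
Therefore
\begin{equation}\label{eq:count}
 q\binom{N+d}{d}\leq h_{I_A}(N+\ell).
\end{equation}
Letting $N\to\infty$, we get $q\leq\deg I_A$.
Since $D$ spans $V(I_A)$, this bound and Lemma \ref{lem:lower} give
$$ \dim V(I_A)\leq\deg I_A=\deg M\leq\dim V(M)=r. $$
So the $r$ independent elements $u_i$ form a basis.
\QED

Equality holds throughout the last display, and so $r=|B|$.
One basis can therefore be read off from $M$ with no further
Gr\"obner basis computation.

\begin{corollary}\label{cor:explicit}
Under the hypotheses of Theorem \ref{th:main},
the monomials $\partial^b$, $b\in B$, form a basis of $V(M)$ and of $V(I_A)$.
\end{corollary}

\begin{remark}\rm
If $w$ represents a term order that refines the total degree,
then $h_M=h_{I_A}$ and the theorem applies.
Hence $\dim V(I_A)=\deg I_A$ for every $A$.
This is Adolphson's rank formula for indeterminate parameters.
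The count (\ref{eq:count}) applies equally to $M$,
so $\dim V(M)=\deg M$ for every generic $w$.
The hypothesis on the degrees is thus necessary as well as sufficient.
\end{remark}

\begin{example}\rm
For $A=(1\ \ 2)$, the ideal $I_A=\langle\partial_1^2-\partial_2\rangle$ has degree $2$.
The weight $w=(1,1)$ gives $M=\langle\partial_1^2\rangle$.
With $c=2$, Corollary \ref{cor:explicit} gives the basis
$\{\partial_2^2,\partial_1\partial_2^2\}$.
The weight $w=(0,1)$ gives $M=\langle\partial_2\rangle$,
and $V(M)$ has dimension only $1$.
\end{example}

\section{Passage to Twisted Cohomology Groups}\label{sec:twisted}

We now give $s$ and $x$ numerical values $\beta\in\CC^d$ and $\xi\in\CC^n$.
Let $L=\CC[z_1^{\pm1},\ldots,z_d^{\pm1}]$ and $S=\CC[z^{a_1},\ldots,z^{a_n}]$.
Define operators $Z_1,\ldots,Z_d$ on $L$ by
\begin{equation}\label{eq:Z}
 Z_iz^\mu=(\mu_i-\beta_i)z^\mu+\sum_{j=1}^na_{ij}\xi_jz^{\mu+a_j}.
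\end{equation}
They preserve $S$.
They commute, being the conjugates of the $z_i\,\partial/\partial z_i$
by $\exp(g(\xi,z))z^{-\beta}$.
So $S$ and $L$ are modules over the polynomial ring $\CC[Z]$,
and we put $\mm=\langle Z_1,\ldots,Z_d\rangle$.
Let $u\mapsto\overline{u}$ be the linear map $D\to S$ that sends
$x^e\partial^v$ to $\xi^ez^{Av}$.

Let $\Lambda$ be the set of primitive integral linear forms that define
the facets of the cone $\sum_j\RR_{\geq0}a_j$ and are nonnegative on it.
The vector $\beta$ is {\it nonresonant} if
$\lambda(\beta)\notin\ZZ$ for all $\lambda\in\Lambda$.
The second half of the next proof adapts \cite[Section 2]{AS}.

\begin{lemma}\label{lem:special}
Let $u_1,\ldots,u_r\in D$ be a basis of $V(I_A)$.
There is a nonzero $\Delta\in\CC[s,x]$ such that
$\overline{u}_1,\ldots,\overline{u}_r$ is a basis of $L/\mm L$
whenever $\beta$ is nonresonant and $\Delta(\beta,\xi)\neq0$.
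\end{lemma}

{\it Proof}\/.
By (\ref{eq:iso}), $Q=D/DI_A$ is a $D[s]$-module on which $s_i$ acts as right
multiplication by $E_i$, and $V(I_A)=\CC(s,x)\otimes_{\CC[s,x]}Q$.
Choose $\Delta\neq0$ such that the finitely many elements
$\Delta\cdot1$ and $\Delta\cdot\partial_ju_i$ of $Q$
lie in the $\CC[s,x]$-span of $u_1,\ldots,u_r$.
In $Q[1/\Delta]$, the span of the $u_i$ over $\CC[s,x,1/\Delta]$
contains $1$ and is stable under each $\partial_j$ by the Leibniz rule.
It is therefore all of $Q[1/\Delta]$, which is thus free with basis $u_1,\ldots,u_r$.
Setting $x=\xi$ turns $Q=\CC[x]\otimes S$ into $S$, and by (\ref{eq:commute})
it turns $s_i-\beta_i$ into $Z_i$.
Hence the $\overline{u}_i$ form a basis of $S/\mm S$ when $\Delta(\beta,\xi)\neq0$.

It now suffices to show that the localizations $S_\mm\subset L_\mm$ are equal.
A lattice point of the cone is the sum of a point of $A\NN^n$ and
one of the finitely many lattice points of $A[0,1)^n$.
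The latter are integer combinations of the $a_j$.
So if $\mu_0$ is a large multiple of $a_1+\cdots+a_n$,
then $z^\mu\in S$ whenever $\mu-\mu_0$ is a lattice point of the cone.
We prove that $z^\mu\in S_\mm$ for all $\mu\in\ZZ^d$, by induction on
$$ \delta(\mu)=\sum_{\lambda\in\Lambda}\max\{0,\lambda(\mu_0-\mu)\}. $$
If $\delta(\mu)=0$, then $z^\mu\in S$.
Otherwise take $\lambda\in\Lambda$ with $\lambda(\mu_0-\mu)>0$.
From (\ref{eq:Z}),
$$ \bigl(\lambda(Z)-\lambda(\mu-\beta)\bigr)z^\mu
   =\sum_{j\,:\,\lambda(a_j)>0}\lambda(a_j)\,\xi_j\,z^{\mu+a_j}. $$
Each exponent on the right has a smaller value of $\delta$.
The factor on the left lies outside $\mm$ by nonresonance.
Hence $z^\mu\in S_\mm$.
\QED

Suppose now that $d=k+m$, that the columns of $A$ are divided into $k$ blocks,
and that a column in the $j$-th block has the form $a_l=({\bf e}_j,a'_l)$,
where ${\bf e}_j\in\ZZ^k$ is the $j$-th unit vector and $a'_l\in\ZZ^m$.
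For $\alpha\in\CC^k$ and $\gamma\in\CC^m$, put
$$ f_j=\sum_{l\,\in\,\text{block }j}x_lt^{a'_l},\qquad
   P=f_1^{\alpha_1}\cdots f_k^{\alpha_k}\,t^\gamma, $$
and $\beta=(\alpha_1,\ldots,\alpha_k,-\gamma_1-1,\ldots,-\gamma_m-1)$.
Let $X_\xi\subset(\CC^*)^m$ be the set on which no $f_j(\xi,t)$ vanishes,
and let ${\cal O}$ be its coordinate ring.
The twisted cohomology is that of the regular forms on $X_\xi$ with the
differential $\nabla=d_t+d_t\log P\wedge{}$.
With $dt=dt_1\wedge\cdots\wedge dt_m$, its top group is
\begin{equation}\label{eq:top}
 H^m(X_\xi,\nabla)=\Big({\cal O}\Big/\sum_{i=1}^m\nabla_i{\cal O}\Big)dt,
 \qquad
 \nabla_i\phi=\frac1P\,\frac{\partial(t_iP\phi)}{\partial t_i}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{HNT}}]\label{th:cohomology}
Let $u_1,\ldots,u_r$ be a basis from Theorem \ref{th:main},
and let $\Delta$ be as in Lemma \ref{lem:special}.
If $\beta$ is nonresonant, no $\alpha_j$ is an integer, and $\Delta(\beta,\xi)\neq0$,
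then the forms
$$ \frac{u_i\bullet P}{P}\Big|_{x=\xi}\,dt,\qquad i=1,\ldots,r, $$
are a basis of $H^m(X_\xi,\nabla)$.
In particular, for generic $\alpha$ and $\gamma$, they are a basis for
all $\xi$ outside a proper algebraic subset of $\CC^n$.
\end{theorem}

{\it Proof}\/.
We use the substitution of \cite[Section 3]{AS}.
Write $z=(y_1,\ldots,y_k,t_1,\ldots,t_m)$, so that $g=\sum_jy_jf_j$,
and evaluate the $f_j$ at $x=\xi$.
For $p\in\ZZ^k$, the numbers
$C_p=\prod_j\Gamma(\alpha_j+1)/\Gamma(\alpha_j+1-p_j)$
are finite and nonzero, and $C_{p+{\bf e}_j}=(\alpha_j-p_j)C_p$.
Define a linear map
$$ \Psi:L\to{\cal O},\qquad \Psi(y^pt^q)=C_p\,f^{-p}t^q. $$
It is the rescaling $y^pt^q\mapsto C_py^pt^q$, which is bijective,
followed by the quotient map
$L\to L/\langle y_1f_1-1,\ldots,y_kf_k-1\rangle={\cal O}$.
For $j\leq k$, the rescaling sends
$$ Z_j(y^pt^q)=(p_j-\alpha_j+y_jf_j)\,y^pt^q
   \quad\mbox{to}\quad C_{p+{\bf e}_j}(y_jf_j-1)\,y^pt^q. $$
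Hence $\Psi$ is surjective with kernel $Z_1L+\cdots+Z_kL$.
For $i\leq m$,
\begin{align*}
 \Psi(Z_{k+i}\,y^pt^q)
 &=C_pf^{-p}t^q\Big(q_i+\gamma_i+1
   +\sum_j(\alpha_j-p_j)\frac{t_i}{f_j}\frac{\partial f_j}{\partial t_i}\Big)\\
 &=\nabla_i\Psi(y^pt^q).
\end{align*}
By (\ref{eq:top}), $\Psi$ induces an isomorphism
$L/\mm L\simeq H^m(X_\xi,\nabla)$.
If $Av=(p,q)$, repeated differentiation gives
$(\partial^v\bullet P)/P=C_pf^{-p}t^q$.
Thus $\Psi(\overline{u})$ is the value of $(u\bullet P)/P$ at $x=\xi$
for every $u\in D$, and Lemma \ref{lem:special} completes the proof.
\QED

\begin{remark}\rm
The confluent case \cite[Remark 1]{HNT} is Lemma \ref{lem:special} itself.
Indeed, for any $A$, put $P=\exp(g)z^\gamma$ and $\beta_i=-\gamma_i-1$.
Then $Z_i\phi=P^{-1}\partial(z_iP\phi)/\partial z_i$ and
$\overline{u}=(u\bullet P)/P$ at $x=\xi$.
So $(L/\mm L)\,dz$ is the top algebraic twisted cohomology group of $(\CC^*)^d$.
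\end{remark}

\section{Bases for Order Polytopes}

Let $\Pi$ be a partial order on $\{1,\ldots,m\}$,
and let ${\cal J}(\Pi)$ be the lattice of its down-closed subsets.
Let $A$ have the columns $(1,\sum_{i\in U}{\bf e}_i)$, $U\in{\cal J}(\Pi)$.
This is the case $k=1$ of Section \ref{sec:twisted}, with
$$ f=\sum_{U\in{\cal J}(\Pi)}x_U\prod_{i\in U}t_i. $$
When $\Pi$ is a union of two chains, the standard monomials of the deformed
system are determined in \cite[Theorem 3]{HNT}.
We do not reprove that result.
Corollary \ref{cor:explicit} gives another basis,
which consists of operators of higher order but is available for every $\Pi$.

\begin{corollary}
For generic $\alpha,\gamma$, and for $\xi$ outside a proper algebraic subset,
the forms
$$ \frac{1}{f^{m+1}}\prod_{i=1}^mt_i^{\,m+1-\tau(i)}\,dt $$
are a basis of $H^m(X_\xi,\nabla)$,
where $\tau$ runs over the order-preserving bijections from $\Pi$ to
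the chain $1<\cdots<m$.
\end{corollary}

{\it Proof}\/.
By Hibi's theorem \cite{hibi}, the initial ideal of $I_A$ for a suitable term order
is generated by the products $\partial_U\partial_{U'}$ with $U$ and $U'$ incomparable.
Let $w$ represent this order.
The ideal $I_A$ is homogeneous, so the two degrees agree.
Take $c=1$ in (\ref{eq:B}).
Then $B$ corresponds to the chains in ${\cal J}(\Pi)$ with $m+1$ members.
These are the chains $U_l=\tau^{-1}\{1,\ldots,l\}$, $0\leq l\leq m$,
and $i$ belongs to exactly $m+1-\tau(i)$ of the $U_l$.
So $(\partial_{U_0}\cdots\partial_{U_m}\bullet P)\,dt/P$ is the stated form
multiplied by $\alpha(\alpha-1)\cdots(\alpha-m)\neq0$.
Now apply Corollary \ref{cor:explicit} and Theorem \ref{th:cohomology}.
\QED

\begin{example}\rm
For three incomparable elements, $A$ is the matrix of the cube in
\cite[Example 1]{HNT}.
The basis consists of the six forms $t_i^3t_j^2t_l\,dt/f^4$
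with $\{i,j,l\}=\{1,2,3\}$.
\end{example}

\end{document}
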